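\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amssymb,eucal}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\tilde}{\widetilde}
\def\itemn#1{\item[\hspace{0.6mm} {\rm (#1)}]}

\newtheorem{definition}{Definition}[subsection]
\newenvironment{defi}{\begin{definition} \rm}{\end{definition}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{construction}[definition]{Construction}
\newenvironment{cons}{\begin{construction} \rm}{\end{construction}}
\newtheorem{example}[definition]{Example}
\newenvironment{exam}{\begin{example} \rm}{\end{example}}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\hfill $\square$ \vspace{5mm}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
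\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\pr}{pr}

\def\clD{\mathcal{D}} \def\clF{\mathcal{F}} \def\clG{\mathcal{G}}
\def\clI{\mathcal{I}} \def\clO{\mathcal{O}} \def\clQ{\mathcal{Q}}
\def\bbA{\mathbb{A}} \def\bbG{\mathbb{G}} \def\bbZ{\mathbb{Z}}
\def\red{{\rm red}}

\begin{document}

\begin{center}
{\bf \Large Effective models of group actions over a general base}

\vspace{6mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

Let $G$ be a finite flat group scheme acting on a flat scheme $X$ over a base $S$. The action may be faithful over a dense open subset of $S$ and still have a kernel on other fibres. An \emph{effective model} is a finite flat group scheme, generically equal to $G$, through which the action factors and which is faithful on every fibre. When $S$ is the spectrum of a discrete valuation ring, Romagny proved that it exists, first for $X$ with reduced special fibre and a suitable stable affine covering \cite{Ro1}, then for $X$ separated, locally of finite type and pure \cite{Ro2}. Purity is a weak form of properness, recalled in \S\,\ref{basic}. Over a base of higher dimension, effective models need not exist. Our first result determines all the base changes after which they do.

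\medskip

\noindent {\bf Theorem A~:} {\em Let $S$ be any scheme and let $G$ be a finite locally free $S$-group scheme. Let $G$ act on a separated, flat, pure $S$-scheme $X$ of finite presentation. There is a canonical ideal $\clI\subset\clO_S$ of finite type, compatible with all base changes, whose zero set is the locus where the action is not faithful. The action has an effective model over an $S$-scheme $T$ if and only if $\clI\clO_T$ is invertible. Thus the blow-up of $\clI$ is the universal $S$-scheme over which an effective model exists.}

\medskip

Our second result allows any algebraic group, given on the generic fibre only. The literal analogue of theorem A is then false, even for $\bbG_a$ acting on a smooth curve over a discrete valuation ring (example \ref{hole}). It becomes true if $X$ may be changed along nowhere dense subsets of its special fibres.

\medskip

\noindent {\bf Theorem B~:} {\em Let $S$ be an integral noetherian scheme with function field $K$. Let $X$ be a separated, flat, pure $S$-scheme of finite type whose fibres have no embedded components. Let $G$ be a $K$-group scheme of finite type acting faithfully on $X_K$. After a blow-up of $S$ in a nonzero ideal, $G$ extends to a flat separated group algebraic space $\clG$ of finite type over $S$, with the following properties.
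\begin{trivlist}
\itemn{i} $\clG$ is a subgroup of the functor of birational automorphisms of $X/S$. For every torsion-free $S$-scheme $T$, the group $\clG(T)$ consists of the elements of $G(T_K)$ which extend to $T$-birational automorphisms of $X_T$.
\itemn{ii} $\clG$ acts regularly, and faithfully on every fibre, on a flat model $X'$ of $X_K$ of finite type. The models $X$ and $X'$ share an open subspace which contains $X_K$ and is dense in all fibres of both.
\itemn{iii} $\clG$ acts regularly on $X$ itself if $X$ is affine over $S$, or if the action of $G$ extends to an action on $X$ of a proper flat model of $G$.
\end{trivlist}}

These are theorems \ref{thmA} and \ref{thmB} and proposition \ref{regular} below. Over a valuation ring, discrete or not, no blow-up is needed (corollaries \ref{corA} and \ref{corB}). In theorem B the model $X'$ is an algebraic space, possibly non-separated, and we do not claim that the blow-up is universal. We also leave open whether embedded components can be allowed there. For finite flat groups, theorem A allows them.

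We now compare these statements with earlier work. The closest is \cite{Ro2}, theorem A. It concerns a discrete valuation ring, and it starts from a flat model of the group which already acts on $X$. It treats affine $X$, and proper groups whose kernel on the special fibre is finite. Our theorem A extends its finite case to every base. Theorem B needs no initial model and no properness or affineness of the group, and it gives a group of finite type. Over bases of higher dimension, effective models for finite morphisms $X\to S$ were studied by Abramovich \cite{Ab} and by Lorenzini and Schr\"oer \cite{LS}. In that case, as for proper $X$, the functor $\Aut_S(X)$ is representable, so one can take a closure in it and apply the flattening theorem of Raynaud and Gruson \cite{RG}. In our setting neither this functor nor its birational version is representable in general; see \cite{BF} for the behaviour of the latter.

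We replace the finite flat subschemes of \cite{Ro1} and \cite{Ro2} by a module of coefficients of the graph of the action. Its existence rests on the local structure of flat morphisms found in \cite{RG}. For theorem B we also evaluate the action at many independent generic points. The use of generic points, and the construction of $X'$, go back to Weil \cite{We}, and we work in the relative framework of Artin as presented in \cite{ER}. Over valued fields, Hrushovski and Rideau-Kikuchi \cite{HR} and Halevi \cite{Ha} use generic types to produce group schemes over the valuation ring, not always of finite type. Koll\'ar \cite{Ko} gives criteria for a birational action of a given smooth group scheme to be regular.

Section 1 treats finite groups and section 2 treats algebraic groups. The examples of section 3 show that the blow-up, the purity assumption and the change of $X$ cannot be omitted.

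\section{Models for finite group actions}

Products are taken over the base unless otherwise indicated. An action of $G$ on $X$ is \emph{faithful} if $G\to\Aut_S(X)$ is a monomorphism of functors, so that it stays faithful after any base change.

\subsection{Definitions, basic properties} \label{basic}

We fix some terminology and list the facts that we use.

\begin{trivlist}
\itemn{i} A morphism $q\colon T'\to T$ is \emph{dominant} if it is quasi-compact and quasi-separated and $\clO_T\to q_*\clO_{T'}$ is injective. This is preserved by flat base change. Equality of two morphisms from $T$ to a separated target, and factorization through a closed subspace, can be tested on $T'$.

\itemn{ii} Let $f\colon X\to S$ be flat. An open subscheme $\Omega\subset X$ is \emph{$S$-dense} if it is schematically dense after any base change. For $N$ quasi-coherent on $S$, a section of $f^*N$ which vanishes on such an $\Omega$ is zero: base change to $\Spec(\clO_S\oplus N)$. If $f$ is locally of finite presentation with fibres without embedded components, $S$-dense means dense in each fibre (\cite{EGA}, IV.11.10.10).

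\itemn{iii} A morphism $X\to S$ locally of finite type is \emph{pure} if, after base change to the henselization of $S$ at any point, the closure of every associated point of every fibre meets the closed fibre. Proper morphisms are pure. So are faithfully flat morphisms of finite presentation with geometrically integral fibres. For flat morphisms of finite presentation, purity is preserved by base change and descends through filtered limits of affine bases (\cite{RG}, I, \S\,3.3).

\itemn{iv} Let $X\to S$ be flat and locally of finite presentation, and let $x\in X$ lie over $s$. There are affine \'etale neighbourhoods $S_1$ of $s$ and $X_1\to X_{S_1}$ of $x$, with trivial residue extensions, such that $\Gamma(X_1,\clO)$ is a projective $\Gamma(S_1,\clO)$-module (\cite{RG}, I, \S\,3.3; \cite{SP}, \emph{More on Flatness}, section \emph{Flat finitely presented modules}). We call $X_1\to S_1$ a \emph{chart}.
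\end{trivlist}

The next three statements are \'etale local on $S$. They therefore hold also when $S$ is a noetherian algebraic space and $X\to S$ is representable by schemes.

\begin{lemm} \label{dense}
Let $S$ be noetherian and let $X\to S$ be flat, pure and of finite type, with fibres without embedded components. Let $\Omega\subset X$ be open. The set $S^\circ$ of points $s$ such that $\Omega_s$ is dense in $X_s$ is open, and $\Omega$ is pure over $S^\circ$.
\end{lemm}

\begin{proo}
Let $t$ specialize to $s$ and let $\zeta$ be a generic point of $X_t$. Pull back to a henselian trait whose two points map to $t$ and $s$, and lift $\zeta$ to a generic point of the generic fibre. By purity its closure meets the special fibre. The maximal points of the intersection are associated points of the special fibre (\cite{EGA}, IV.3.4.3), hence generic points. So $\zeta$ specializes to a generic point of $X_s$. It follows that the constructible set $S^\circ$ (\cite{EGA}, IV.9.5.3) is stable under generization, hence open. The same argument over the henselizations of $S^\circ$ gives purity.
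\end{proo}

\begin{lemm} \label{content}
Let $S$ be noetherian and let $f\colon X\to S$ be flat, pure and locally of finite type. Let $M$ be coherent on $S$ and $\clD\subset f^*M$ a coherent subsheaf. There is a unique coherent subsheaf $c\subset M$ such that $\clD\subset f^*c$ and the following holds.
\begin{trivlist}
\itemn{$*$} If $T$ is an $S$-scheme and $\lambda\colon c_T\to N$ is a map of quasi-coherent $\clO_T$-modules such that $\clD_T\to f_T^*N$ is zero, then $\lambda=0$.
\end{trivlist}
We call $c$ the \emph{content} of $\clD$.
\end{lemm}

\begin{proo}
If $\clD\subset f^*c'$, then $(*)$ applied to $c\to M/c'$ gives $c\subset c'$. This proves uniqueness, so we may construct $c$ on an \'etale neighbourhood of a given point $s$. For $S$ affine it is enough to check $(*)$ with $T=S$: take $T$ affine and push $N$ forward.

Consider a chart $\Spec(D)\to\Spec(A)$ at a point of $X_s$, and write $D$ as a direct summand of a free $A$-module. A section of $\clD$ on the chart lies in $M_A\otimes_A D$, so it has coordinates in $M_A$. Let $A^h$ be the henselization of $S$ at $s$. The coordinates of all sections on all such charts generate a submodule of the noetherian module $M_{A^h}$, and finitely many charts suffice to generate it. Replace $S$ by an affine \'etale neighbourhood over which these charts are defined, and let $c\subset M$ be generated by their coordinates. Shrink $S$ so that all associated points of $M/c$ specialize to $s$.

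Let $\clQ$ be the image of $\clD$ in $f^*(M/c)$. By \cite{EGA}, IV.3.3.1, an associated point of $\clQ$ is associated in its fibre and lies over an associated point of $M/c$. The same is true over $A^h$. There $\clQ$ vanishes on all charts, so its support misses the closed fibre, and purity gives $\clQ_{A^h}=0$. Since $A^h$ is faithfully flat over $\clO_{S,s}$, the sheaf $\clQ$ has no associated point at all. Hence $\clD\subset f^*c$. Finally, a map $\lambda\colon c\to N$ which kills $\clD$ kills the coordinates of its sections, and these generate $c$.
\end{proo}

The following proposition constructs the schematic image of a family of morphisms inside a $\Hom$ functor.

\begin{prop} \label{image}
Let $f\colon X\to S$ be as in lemma \ref{content}. Let $Y\to S$ be separated and locally of finite type, let $p\colon H\to S$ be quasi-compact and quasi-separated, and let $\varphi\colon H\times X\to Y$ be an $S$-morphism. Assume that $p$ is finite or $f$ is quasi-compact. Assume also that the schematic image $\Gamma$ of $(\pr_2,\varphi)\colon H\times X\to X\times Y$ is finite over $X$. Then there is a subalgebra $C\subset p_*\clO_H$ of finite type such that $\varphi$ factors through $H'\times X$, where $H'=\Spec(C)$, and the following hold.
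\begin{trivlist}
\itemn{i} The map $H'\to\Hom_S(X,Y)$ is a monomorphism.
\itemn{ii} Let $q\colon T'\to T$ be a dominant morphism of $S$-schemes, and let $\psi\colon\Omega\to Y$ be an $S$-morphism defined on a $T$-dense open subscheme of $X_T$. Assume that the pullback of $\psi$ to $T'$ is induced by a point $a'\in H'(T')$. Then $a'$ comes from a point of $H'(T)$, and this point induces $\psi$.
\end{trivlist}
\end{prop}

\begin{proo}
Put $B=p_*\clO_H$ and write $\Gamma=\Spec_X(\clD)$. By flat base change, $\clD$ is a coherent subalgebra of $f^*B$. Under either assumption it lies in $f^*M$ for some coherent $M\subset B$. Let $c$ be its content and let $C$ be the subalgebra generated by $c$. The inclusion $\clD\subset f^*C$ defines a morphism $H'\times X\to\Gamma\to Y$ through which $\varphi$ factors.

(i) Let $a,b\in H'(T)$ induce the same morphism $X_T\to Y$. They induce the same morphism to $\Gamma$, so the linear map $a^\sharp-b^\sharp\colon c_T\to\clO_T$ kills $\clD_T$. It vanishes by $(*)$. Since $c$ generates $C$, we get $a=b$.

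(ii) The graph of $\psi$ factors through $\Gamma$, because it does so over $T'$. Put $N=q_*\clO_{T'}/\clO_T$, and let $\lambda\colon c_T\to N$ be induced by $a'$. The map $\clD_T\to f_T^*N$ vanishes on $\Omega$, hence everywhere by \ref{basic}(ii). So $\lambda=0$, and $a'^\sharp$ maps $C$ into $\clO_T$. The resulting $T$-point induces $\psi$, since this is true over $T'$.
\end{proo}

\subsection{Existence}

\begin{defi}
Let a finite locally free $S$-group scheme $G$ act on $X$. An \emph{effective model} is a finite locally free $S$-group scheme $\clG$ of the same rank, acting faithfully on $X$, together with a dominant homomorphism $u\colon G\to\clG$ compatible with the actions.
\end{defi}

Since the ranks agree, $u$ is dominant if and only if $\det(u^\sharp)$ is a nonzerodivisor. Over a discrete valuation ring this is the definition of \cite{Ro1}.

\begin{theo} \label{thmA}
Let $G$ be a finite locally free group scheme over a scheme $S$, acting on a separated, flat, pure $S$-scheme $X$. Assume that $X$ is of finite presentation, or that $S$ is locally noetherian and $X$ is locally of finite type. There is a canonical ideal $\clI\subset\clO_S$ of finite type, compatible with all base changes, with the following properties.
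\begin{trivlist}
\itemn{i} $G_s$ acts faithfully on $X_s$ if and only if $s\notin V(\clI)$.
\itemn{ii} For an $S$-scheme $T$, the action of $G_T$ on $X_T$ has an effective model if and only if $\clI\clO_T$ is invertible. The model $u\colon G_T\to\clG$ is then unique, and $\det(u^\sharp)$ generates $\clI\clO_T$.
\end{trivlist}
In particular the blow-up of $\clI$ is final among the $S$-schemes over which an effective model exists.
\end{theo}

\begin{proo}
Write $G=\Spec(B)$, and assume first that $S$ is noetherian. The schematic image of $G\times X\to X\times X$, $(g,z)\mapsto(z,gz)$, is finite over $X$, because $G$ is finite and $X$ is separated. Proposition \ref{image} gives a subalgebra $C\subset B$ and a monomorphism $G'=\Spec(C)\to\End_S(X)$. We put
$$
\clI=\Fitt_0(B/C).
$$
For an $S$-scheme $T$, let $C(T)$ be the image of $C_T$ in $B_T$. Then $\clI\clO_T=\Fitt_0(B_T/C(T))$. By \ref{image}(ii), $C(T)$ is the smallest quasi-coherent subalgebra $E\subset B_T$ such that the action factors through $\Spec(E)\times_T X_T$. This description involves only the action over $T$. Now in general the action comes, locally on $S$, from a noetherian base, by \ref{basic}(iii). The resulting subalgebras and ideals therefore glue, and it is enough to prove (i) and (ii) for noetherian $S$ and arbitrary $T$.

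(i) The action on $X_s$ is faithful if and only if the finite morphism $G_s\to G'_s$ is a monomorphism, that is, a closed immersion. This means that $(B/C)\otimes k(s)=0$.

(ii) Let $\clG=\Spec(E)$ be an effective model over $T$. Then $C(T)\subset E$. The finite morphism $\clG\to G'_T$ is a monomorphism because $\clG$ acts faithfully. It is thus a closed immersion, and $E=C(T)$. This proves uniqueness, and shows that $\clI\clO_T$ is generated by the nonzerodivisor $\det(u^\sharp)$.

Conversely assume that $\clI\clO_T$ is invertible. We first show that $C(T)$ is locally free, by an argument of Lipman \cite{Li}. Locally $B_T$ is free of some rank $n$, and $C(T)$ is spanned by finitely many vectors whose $n\times n$ minors generate $\clI\clO_T$. Localizing further, we may assume that one minor generates this ideal. The corresponding $n$ vectors are linearly independent, and they span the others by Cramer's rule. So $\clG=\Spec(C(T))$ is finite locally free of rank $n$. It is a closed subscheme of $G'_T$, and the map $u\colon G_T\to\clG$ is dominant.

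By flatness $u\times u$ is dominant. So \ref{image}(ii) shows that the composition map $\clG\times_T\clG\to\End_T(X_T)$ factors through $G'_T$, and then through $\clG$. Thus $\clG$ is a submonoid and $u$ is a homomorphism. The maps $(a,b)\mapsto(a,ab)$ for $G_T$ and for $\clG$ induce linear endomorphisms of $B_T^{\otimes2}$ and $C(T)^{\otimes2}$. These are intertwined by $u^\sharp\otimes u^\sharp$, whose determinant is a nonzerodivisor, so they have the same determinant. The first is invertible, hence so is the second. Therefore $\clG$ is a group, and it is an effective model.

The last assertion is the universal property of the blow-up.
\end{proo}

\begin{coro} \label{corA}
In theorem \ref{thmA}, assume that $S$ is the spectrum of a valuation ring, or of a Pr\"ufer domain, and that the action is faithful on the generic fibre. Then it has an effective model over $S$.
\end{coro}

\begin{proo}
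The ideal $\clI$ is nonzero and of finite type, hence invertible.
\end{proo}

\section{Models for actions of algebraic groups}

Let $X\to S$ be separated, flat and of finite presentation, with fibres without embedded components. For an $S$-scheme $T$, let $\Bir(T)$ be the group of \emph{$T$-birational automorphisms} of $X_T$. These are the $T$-isomorphisms between two $T$-dense open subschemes, modulo agreement on a smaller one. Each has a largest representative, whose formation commutes with fppf base change, and $\Bir$ is an fppf sheaf of groups containing $\Aut_S(X)$ (\cite{ER}, \S\,3).

To apply proposition \ref{image}, we need a parameter space over which the closed graph of the action is finite. We first prove the valuative statement which will provide it.

\subsection{Generic points over a discrete valuation ring} \label{generic}

In this subsection $R$ is a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $X$ be a smooth separated $R$-scheme of finite type, each of whose connected components meets $X_k$. Each component then has a section, so the components of $X_K$ are geometrically irreducible. Let $G$ be a $K$-group scheme of finite type and of dimension $d$, acting faithfully on $X_K$.

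We consider discrete valuation rings $\Lambda$ dominating $R$, with fraction field $L$ and residue field $\ell$. A bar denotes reduction. A point of $X^n(\ell)$ is \emph{generic over} a field $F$, where $k\subset F\subset\ell$, if it lies above a generic point of $X^n_F$. It is \emph{generic} if it is so over $k$. A point $x\in X^n(\Lambda)$ is \emph{$m$-full} if $\bar x$ is generic and each component of $X_k$ contains at least $m$ of the $\bar x_i$. Independence of fields always means algebraic independence.

For $g\in G(L)$, let $K(g)\subset L$ be the residue field of its image in $G$. Put $R(g)=\Lambda\cap K(g)$, and let $k(g)\subset\ell$ be the residue field of $R(g)$. Then
$$
\trdeg(k(g)/k)\leq\trdeg(K(g)/K)\leq d.
$$
We say that $g$ is \emph{birational} if it extends to an element of $\Bir(R(g))$. It then has a reduction $\bar g\in\Bir(k(g))$. If moreover $a\in X(\Lambda)$ and $\bar a$ is generic over $k(g)$, then $ga$ lies in $X(\Lambda)$ and reduces to $\bar g(\bar a)$.

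\begin{lemm} \label{good}
Let $x\in X^n(\Lambda)$ be $m$-full with $m\geq 2d+1$. Let $g\in G(L)$ be such that $y=gx$ lies in $X^n(\Lambda)$ and $\bar y$ is generic. Call an index $i$ \emph{good} if $\bar x_i$ and $\bar y_i$ are each generic over $k(g)$. Then all but at most $2d$ indices are good, $g$ is birational, and $y$ is $(m-2d)$-full.
\end{lemm}

\begin{proo}
The fields $k(\bar x_i)$ are independent over $k$. Adjoining $k(g)$ to $k$ lowers the transcendence degree of $\bar x$ by at most $d$. Hence at most $d$ of the $\bar x_i$ fail to be generic over $k(g)$, and likewise for $\bar y$.

The local rings $\clO_\xi$ of $X_{R(g)}$ at the generic points of its special fibre are discrete valuation rings, finite in number. For each $\xi$ there is a good index $i$ with $\bar x_i$ above $\xi$. Then $\clO_\xi$ is the inverse image of $\Lambda$ under evaluation at $x_i$. In the same way $y_i$ determines a ring $\clO_{\xi'}$, and $y_i=gx_i$ gives $g^*\clO_{\xi'}=\clO_\xi$. So the automorphism $g$ of $X_{K(g)}$ permutes these rings, which means that it is birational. Finally $\bar y_i=\bar g(\bar x_i)$ for good $i$, and $\bar g$ permutes the components.
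\end{proo}

The next lemma produces a birational element whose reduction depends on the full number $d$ of parameters.

\begin{lemm} \label{translate}
Let $y\in X^n(\Lambda)$ be $(3d+1)$-full. There are a discrete valuation ring $\Lambda'$ dominating $\Lambda$, with fraction field $L'$, and a birational $w\in G(L')$ with the following properties.
\begin{trivlist}
\itemn{i} The point $y'=wy$ lies in $X^n(\Lambda')$, its reduction is generic, and $\trdeg(\ell(\bar y')/\ell)=d$.
\itemn{ii} The point $\bar y$ is generic over $k(w)$, and $k(w)$ is algebraic over $k(\bar y,\bar y')$.
\end{trivlist}
\end{lemm}

\begin{proo}
Let $\xi$ be the generic point of $X^n_k$ below $\bar y$. Let $A=\clO_{X^n,\xi}$, a discrete valuation ring with residue field $k'$, and let $t\in X^n(A)$ be the tautological point. It has at least $d$ independent generic coordinates in each component of $X_K$, and this forces its stabilizer to be finite. Indeed a subgroup of positive dimension has a reduced identity component, over an algebraic closure, which acts nontrivially on some component of $X_K$. So fixing one more independent generic point in each component lowers the dimension.

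Let $\Theta\subset X^n_A$ be the schematic closure of the orbit of $t$. It is flat over $A$, so $\Theta_{k'}$ has pure dimension $d$. The point $y$ defines a local homomorphism $A\to\Lambda$, and $\Theta_\Lambda$ is the closure of the orbit of $y$. Choose a generic point of $\Theta_\ell$ specializing to $\bar y$, and let $\Lambda'$ dominate the local ring of $\Theta_\Lambda$ at this point. After a finite extension of $\Lambda'$, the tautological point $y'\in X^n(\Lambda')$ is of the form $wy$. The image of $\bar y'$ in $X^n_k$ specializes to $\xi$, so it equals $\xi$. This proves (i), and $w$ is birational by lemma \ref{good}.

The pair $(\bar y,\bar y')$ lies above a generic point $\eta$ of $\Theta_{k'}$ which specializes to $\bar t$. We claim that \emph{$\bar t$ lies on only one irreducible component of $\Theta_{k'}$}. The points $y$ and $y'$ define two local homomorphisms $A\to\Lambda'$. The two pullbacks of $\Theta$ are equal, since they are the closures of the orbits of $y$ and of $y'$. Consider $\bar y'$ as a point of their common geometric special fibre. In the first description it lies above the generic point $\eta$, so it is on only one irreducible component. In the second description it lies above $\bar t$. The claim follows.

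Let $\Sigma$ be the group of permutations of the indices which preserve the component of $X_k$ containing $\bar y_i$. It acts on $A$ and compatibly on $\Theta$, fixing $\bar t$. By the claim it fixes $\eta$. Hence it acts on $k(\eta)=k(\bar y,\bar y')$ by permuting the indices. This field has transcendence degree $d$ over $k(\bar y)$. So it is algebraic over $k(\bar y,(\bar y'_i)_{i\in I_0})$ for some set $I_0$ of at most $d$ indices, and the same holds for every $\Sigma$-translate of $I_0$.

Each component contains more than $d$ indices which are good for $(w,y,y')$. So some translate of $I_0$ consists of good indices. For these $\bar y'_i=\bar w(\bar y_i)$, and therefore $\bar y'$ is algebraic over $k(w)(\bar y)$. By (i), the compositum $\ell\cdot k(w)$ has transcendence degree at least $d$ over $\ell$. Thus $k(w)$ has transcendence degree $d$ and is independent from $\ell$ over $k$. In particular $\bar y$ is generic over $k(w)$, and $\bar y'=\bar w(\bar y)$. The fields $k(\bar y,\bar y')\subset k(w)(\bar y)$ both have transcendence degree $d$ over $k(\bar y)$, which gives (ii).
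\end{proo}

\begin{prop} \label{key}
Let $x\in X^n(\Lambda)$ be $(5d+1)$-full. Let $g\in G(L)$ be such that $y=gx$ lies in $X^n(\Lambda)$ and $\bar y$ is generic. Let $z\in X(\Lambda)$ be such that $\bar z$ is generic over $k(\bar x,\bar y)$. Then $gz\in X(\Lambda)$, and its reduction is algebraic over $k(\bar x,\bar y,\bar z)$.
\end{prop}

\begin{proo}
By lemma \ref{good}, $g$ is birational and $y$ is $(3d+1)$-full. Take $w$ and $y'$ as in lemma \ref{translate}, and put $u=wg$. Then $ux=y'$, so $u$ is birational by lemma \ref{good}.

The map $\bar w=\bar u\bar g^{-1}$ is defined over $\ell\cdot k(u)$, so $\bar y'=\bar w(\bar y)$ is rational over this field. By \ref{translate}(i), $k(u)$ has transcendence degree $d$ and is independent from $\ell$ over $k$. Hence $\bar x$ is generic over $k(u)$ and $\bar y'=\bar u(\bar x)$. Comparing transcendence degrees over $k(\bar x)$, we see that $k(u)$ is algebraic over $k(\bar x,\bar y')$.

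Let $F$ be the field generated by $k(u)$, $k(w)$, $\bar x$ and $\bar y$. It contains $k(\bar x,\bar y,\bar y')$ and is algebraic over it. So it has transcendence degree at most $d$ over $k(\bar x,\bar y)$. By \ref{translate}(i), it is independent from $\ell$ over $k(\bar x,\bar y)$. Therefore $\bar z$ is generic over $F$. It follows that $uz\in X(\Lambda')$, and that its reduction $\bar u(\bar z)$ is generic over $F$. Hence $gz=w^{-1}(uz)$ lies in $X(\Lambda')\cap X(L)=X(\Lambda)$. Its reduction is rational over both $F(\bar z)$ and $\ell$, and these two fields are independent over $k(\bar x,\bar y,\bar z)$.
\end{proo}

\subsection{Existence} \label{exist}

From now on $S$, $K$, $X$ and $G$ are as in theorem B, and $d=\dim G$. An $S$-scheme $T$ is \emph{torsion-free} if $T_K\to T$ is dominant. We use the flattening theorem in the following form (\cite{RG}, I, 5.2.2 and \S\,5.7). For an algebraic space of finite type over $S$, there is a blow-up of $S$ in a nonzero ideal over which the closure of the generic fibre is flat. A composite of two such blow-ups is again one.

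Since the fibres of $X$ may be nonreduced, we evaluate the action on finite flat families of points.

\begin{lemm} \label{slices}
Every $s\in S$ has an \'etale neighbourhood $S_1$ over which there are finitely many diagrams $B_j\leftarrow Z_j\to X_{S_1}$ with the following properties. The scheme $B_j$ is smooth of finite type over $S_1$, with geometrically irreducible fibres. The map $Z_j\to B_j$ is finite flat of constant degree $e_j$. The maps $Z_j\to X_{S_1}$ are \'etale, and the union of their images is $S_1$-dense.
\end{lemm}

\begin{proo}
After \'etale localization, the components of $X_s$ are geometrically irreducible. Let $\xi$ be the generic point of one of them. Lifting a transcendence basis of $k(\xi)/k(s)$, we get a morphism from a neighbourhood of $\xi$ to some $\bbA^\delta_S$. It sends $\xi$ to the generic point $\beta$ of $\bbA^\delta_s$, and it is quasi-finite and flat near $\xi$ by the fibrewise criterion. By \cite{EGA}, IV.18.12.1, there is an \'etale neighbourhood $B$ of $\beta$, with trivial residue extension, over which an open neighbourhood $Z$ of $\xi$ in the pullback is finite.

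Shrink $B$ so that the degree is constant and $B_s$ is irreducible, hence geometrically irreducible. After a further \'etale localization of $S$, the scheme $B$ has a section. Replace $B$ by the union of the connected components of its fibres which meet this section, an open set by \cite{EGA}, IV.15.6.5. Do this for each $\xi$, and shrink the base using lemma \ref{dense}.
\end{proo}

\begin{cons} \label{constr}
Over such an $S_1$, form the product of $(5d+1)e_j$ copies of each $B_j$. On this product consider the disjoint union of the pullbacks of the $Z_j$, one for each factor. Take finitely many $S_1$ covering $S$, and form the disjoint union of these data. We obtain a smooth surjective morphism $P\to S$ of finite type, a finite flat morphism $Z\to P$, and a flat morphism $\iota\colon Z\to X$. For a point $a$ of $P$ we write $\iota_a\colon Z_a\to X$ for the restriction of $\iota$.

Let $Q=\Hom_P(Z,X_P)$ be the functor of pairs $(x,y)$, with $x$ a point of $P$ and $y\colon Z_x\to X$. As a Weil restriction, it is a separated algebraic space of finite type (\cite{Ry}, \S\,3). Let $Y\subset Q$ be the schematic image of
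$$
p\colon G\times_KP_K\to Q,\qquad (g,a)\mapsto(a,g\iota_a).
$$
Choose a compactification $\overline X$ of $X$ over $S$. Let $\Gamma\subset Y\times X\times\overline X$ be the schematic image of the map $(g,a,z)\mapsto(p(g,a),z,gz)$. Both $Y$ and $\Gamma$ are the closures of their generic fibres. \emph{We blow up $S$ so that $\Gamma$ becomes flat over $S$.}

Let $\Omega\subset Y\times X$ be the largest open subspace over which $\Gamma$ is finite and contained in $Y\times X\times X$. Let $Y^\circ\subset Y$ be the locus over which $\Omega$ is dense in the fibre. By lemma \ref{dense}, $Y^\circ$ is open and $\Omega$ is pure over it.
\end{cons}

Let $\kappa$ be a field over $S$, let $\gamma\in\Bir(\kappa)$, and let $a$ be a generic point of $P_\kappa$. The image of $\iota_a$ consists of generic points of $X_\kappa$, so $(a,\gamma\iota_a)$ is a point of $Q$. We call the points of $Q$ obtained in this way \emph{general}.

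\begin{lemm} \label{finite}
Every general point of $Q$ which lies in $Y$ lies in $Y^\circ$.
\end{lemm}

\begin{proo}
Let $r$ be such a point, above $s\in S$. Residue fields on $Y$ and $\Gamma$ are understood on an \'etale cover of $Y$ by a scheme. As $r=(x,y)$ is general, it has the following property.
\begin{trivlist}
\itemn{$\dagger$} The point $x$ is generic in $P_s$. If we choose one geometric point in each piece of the disjoint union $Z_x$, their images under $y$ are independent generic points of $X_s$.
\end{trivlist}
Let $\zeta$ be a generic point of $X_r$ and let $c$ be a point of $\Gamma$ above $(r,\zeta)$. Since $\Gamma\to Y\times X$ is proper, it is enough to prove that $c\in Y\times X\times X$ and that $k(c)$ is algebraic over $k(r,\zeta)$.

\smallskip

\noindent\emph{Reduction to a smooth scheme.} Choose a complete discrete valuation ring $R$ dominating $\clO_{S,s}$, with algebraically closed residue field $k$ and fraction field $K_1\supset K$. After a finite extension of $R$, the scheme $(G_{K_1})_\red$ is a smooth subgroup. By the reduced fibre theorem (\cite{BLR}; \cite{dJ}, lemma 2.13), after another finite extension the normalization $X^\nu$ of $(X_R)_\red$ is smooth over $R$ at the generic points of its fibres. Let $\tilde X\subset X^\nu$ be the smooth locus. By purity, each of its components meets the special fibre. The group $(G_{K_1})_\red$ acts on $\tilde X_{K_1}$, and \S\,\ref{generic} applies to its quotient by the kernel, which has dimension at most $d$.

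The generic points of $X^\nu_k$ are exactly the points above the generic points of $X_k$. This follows from the finiteness of $X^\nu\to X_R$, and from the fact, seen in the proof of lemma \ref{dense}, that the special fibre of a component of $X_R$ is a union of components of $X_k$. Hence a point of $X(\Lambda)$ with generic reduction lifts uniquely to $\tilde X(\Lambda)$.

Lift $c$ to a point of $\Gamma_k$ in such a way that $k(c)$ and $k$ are independent over $k(s)$. Then $(\dagger)$ and the genericity of $\zeta$ still hold over $k$, and it is enough to prove the algebraicity over $k$. Since $\Gamma_R$ is flat, this lift is the reduction of a $\Lambda$-point of $\Gamma_R$ whose generic point comes from $G\times P\times X$. So we have $g\in G(L)$, $x\in P(\Lambda)$ and $z\in X(\Lambda)$ such that $g\iota_x$ extends to $y\colon Z_x\to X$, the pair $(x,y)$ reduces to $r$, and $z$ reduces to $\zeta$. The last coordinate of $c$ is the reduction of $gz\in\overline X(\Lambda)$.

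\smallskip

\noindent\emph{Choice of a full tuple.} Since $R$ is strictly henselian, $x$ lies above an $R$-point of some $S_1$, by which we pull back the $B_j$ and $Z_j$. Let $A_j$ be the local ring of $B_j$ at the generic point of its irreducible special fibre. It is a discrete valuation ring, and the coordinates of $x$ in $B_j$ factor through $\Spec(A_j)$. The scheme $Z_j\times_{X_R}X^\nu$ is finite over $B_j$ and flat over $R$. Over $A_j$ it is therefore flat, of rank at most $e_j$.

For each component $C$ of $\tilde X_k$, choose $j$ such that the generic point of $C$ lies above the image of $Z_j$. Then this finite flat $A_j$-scheme has a closed point above the generic point of $C$. So each $j$ is chosen at most $e_j$ times, and we can allot to each $C$ its own $5d+1$ factors $B_j$ of $P$. For each allotted factor $i$, after a finite extension of $\Lambda$, the corresponding piece of $Z_x$ has a section $a_i$ such that the lift $\tilde x_i\in\tilde X(\Lambda)$ of $\iota(a_i)$ reduces to the generic point of $C$.

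By $(\dagger)$ the tuple $\tilde x$ is $(5d+1)$-full. The tuple $g\tilde x$ is the lift of $(y(a_i))_i$, so it has generic reduction, again by $(\dagger)$. Both reductions are algebraic over the field generated by $k$ and $k(r)$. Proposition \ref{key}, applied to the lift of $z$, now shows that $gz\in X(\Lambda)$ and that its reduction is algebraic over the field generated by $k$ and $k(r,\zeta)$.
\end{proo}

For an $S$-scheme $T$, let $\clF(T)$ be the set of $\gamma\in\Bir(T)$ for which there is a dominant morphism $T'\to T$, with $T'$ a $K$-scheme, such that $\gamma_{T'}\in G(T')$. This condition is preserved by flat base change.

\begin{theo} \label{thmB}
After a blow-up of $S$ in a nonzero ideal, there is a subgroup $\clG\subset\Bir$ which is a flat separated algebraic space of finite type over $S$, such that $\clG_K=G$ and $\clF(T)\subset\clG(T)$ for all $S$-schemes $T$. For torsion-free $T$, the group $\clG(T)$ consists of the elements of $G(T_K)$ which extend to $\Bir(T)$.
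\end{theo}

\begin{proo}
We keep the notation and the blow-up of \ref{constr}. There are four steps. We construct a family $W$ of birational automorphisms, each marked with a point of $P$. We show that the marking can be moved, we forget it by passing to a quotient, and we flatten the result.

\medskip

\noindent (1) \emph{The space $W$.} Put $H=p^{-1}(Y^\circ)$. Apply proposition \ref{image} over the base $Y^\circ$, to the pure space $\Omega$ and the morphism $H\times_{Y^\circ}\Omega\to X_{Y^\circ}$ given by the action. We get a dominant morphism $H\to W_0$, with $W_0$ affine of finite type over $Y^\circ$, and a morphism $g\colon\Omega_{W_0}\to X_{W_0}$. Let $\Omega'$ be the \'etale locus of $g$. Let $W\subset W_0$ be the locus over which $\Omega'$ is dense in the fibre. It is open by lemma \ref{dense}, and it contains the image of $H$.

Over $W$, the map $g$ is an open immersion on $\Omega'$. Indeed the complement of the diagonal in $\Omega'\times_{X_W}\Omega'$ is flat over $W$ and becomes empty over $H$, so it is empty. On each geometric fibre, $g$ is then injective on the finite set of generic points, so its image is dense. Thus $g\in\clF(W)$. A point $w$ of $W$ has three \emph{invariants} $x(w)$, $y(w)$ and $g(w)$, the first two being its image in $Q$. They have the following properties.
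\begin{trivlist}
\itemn{a} For any $T$, a point of $W(T)$ is determined by its invariants.
\itemn{b} Let $\gamma\in\clF(T)$. There are an open subspace $U_\gamma\subset T\times P$, containing the generic points of all fibres over $T$, and a morphism $w_\gamma\colon U_\gamma\to W$ whose invariants at $(t,a)$ are $(a,\gamma\iota_a,\gamma)$.
\end{trivlist}
Property (a) follows from \ref{image}(i). For (b), consider the open set of pairs $(t,a)$ such that $\iota_a$ lands in the domain of $\gamma$. On it $(a,\gamma\iota_a)$ is a morphism to $Q$, which factors through $Y$ because $\gamma\in\clF(T)$. Let $U_\gamma$ be the preimage of $Y^\circ$. It contains the generic points of the fibres by lemma \ref{finite}. By \ref{image}(ii) we get a morphism $U_\gamma\to W_0$, and it lands in $W$ because $\gamma$ is birational.

\medskip

\noindent (2) \emph{Moving the marking.} Apply (b) to $g\in\clF(W)$. This gives an open subspace $U_0\subset W\times P$ and a morphism $\tau\colon U_0\to W$. Define
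$$
\sigma\colon U_0\to W\times P,\qquad \sigma(w,a)=(\tau(w,a),x(w)),
$$
and put $U=\sigma^{-1}(U_0)$. On $U$ we have $y(w)=g(w)\iota_{x(w)}$, because this holds after the dominant base change $H\to W$. By (a), $\sigma^2$ is the identity on $U$. So $\sigma$ is an involution of $U$, and $W_1=\pr_1(U)=\tau(U)$ is open in $W$. Since $U\to W_1$ is a smooth cover, a $T$-point $w$ of $W_1$ is determined by $x(w)$ and $g(w)$. We also have the following.
\begin{trivlist}
\itemn{c} Let $\kappa$ be a field and $\gamma\in\Bir(\kappa)$. Assume that for each generic point $a$ of $P_\kappa$ there is $w_a\in W(\kappa(a))$ with invariants $(a,\gamma\iota_a,\gamma)$. Then $(w_a,b)\in U$ for each generic point $(a,b)$ of $(P\times P)_\kappa$.
\end{trivlist}
Indeed $b$ is generic over $\kappa(a)$, so $(w_a,b)\in U_0$, and symmetrically $(w_b,a)\in U_0$. By (a) we have $\sigma(w_a,b)=(w_b,a)$.

\medskip

\noindent (3) \emph{The quotient.} Let $E=W_1\times_{\Bir}W_1$. It is closed in $W_1\times W_1$. To see this, take a relatively dense open subspace on which both birational maps are defined. It is pure by lemma \ref{dense}, and $E$ is defined by the content of the ideal of their equalizer.

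By step (2), the map $(w,w')\mapsto(w,x(w'))$ is a monomorphism $E\to W_1\times P$. We claim that it is an open immersion. Let $U_4\subset W_1\times P^4$ be the open subspace of those $(w_0,a_1,\dots,a_4)$ such that, successively, $(w_{i-1},a_i)\in U$, where $w_i=\tau(w_{i-1},a_i)$. The smooth projection to $(w_0,a_4)$ factors through the map $U_4\to E$ given by $(w_0,w_4)$. So it is enough to show that $U_4\to E$ is an epimorphism of fppf sheaves.

Let $(w,w')\in E(T)$. Consider the open subscheme of $T\times P^3$ where the coordinates $(a,b,a')$ satisfy
$$
(w,a)\in U,\quad(\tau(w,a),b)\in U,\quad(w',a')\in U,\quad(\tau(w',a'),b)\in U.
$$
It surjects onto $T$. Indeed, over a point $t$, the first and third conditions hold for some generic points $a$ and $a'$ of $P_t$, because $w$ and $w'$ lie in $W_1$. If $(a,b,a')$ is a generic point of $P_t^3$ above these, the other two conditions hold by (c). On this cover of $T$ we have $\tau(\tau(w,a),b)=\tau(\tau(w',a'),b)$ by (a). Using the involution $\sigma$, we see that $(w,a,b,a',x(w'))$ is a point of $U_4$ above $(w,w')$. This proves the claim.

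Thus $E$ is a smooth closed equivalence relation. The quotient $\clG_1=W_1/E$ is a separated algebraic space of finite type (\cite{SP}, tag 04S6), and it is a subsheaf of $\Bir$. Let $\gamma\in\clF(T)$. By (b) and (c), the open subspace $w_\gamma^{-1}(W_1)$ of $U_\gamma$ surjects onto $T$, so $\gamma\in\clG_1(T)$. In particular we get a monomorphism $G\to\clG_1$. It is dominant, because $H\to W$ is dominant and $W_1\to\clG_1$ is a smooth cover.

\medskip

\noindent (4) \emph{The group.} Blow up $S$ again, so that the closure $\clG$ of the generic fibre of $\clG_1$ becomes flat. The map $G\to\clG$ is dominant. An element of $\clF(T)$ factors through the closed subspace $\clG$, since it does so over $T'$. By flatness $G\times_KG\to\clG\times\clG$ is dominant. Hence the element $ab^{-1}$ of $\Bir(\clG\times\clG)$ lies in $\clF$, and so in $\clG$. The identity lies in $\clF(S)$. Therefore $\clG$ is a subgroup of $\Bir$.

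The map $G\to\clG_K$ is a monomorphism of algebraic groups, hence a closed immersion. Being dominant, it is an isomorphism. The last assertion follows by taking $T'=T_K$.
\end{proo}

\subsection{Applications to regular actions}

We keep the base and the group $\clG$ given by theorem \ref{thmB}. The first part of the next proposition is Weil's regularization \cite{We}, carried out over $S$.

\begin{prop} \label{regular}
\begin{trivlist}
\itemn{i} There are an open subscheme $X_0\subset X$, which is $S$-dense and contains $X_K$, and an open immersion of $X_0$ into a flat algebraic space $X'$ of finite type over $S$, with the following properties. The subspace $X_0$ is dense in the fibres of $X'$, we have $X'_K=X_K$, and the birational action of $\clG$ is regular and faithful on $X'$.
\itemn{ii} If $X$ is affine over $S$, then $\clG$ acts regularly and faithfully on $X$.
\itemn{iii} The same holds if the action of $G$ extends to an action on $X$ of a proper flat model $H$ of $G$. In this case $\clG$ is proper and $H\to\clG$ is finite and surjective.
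\end{trivlist}
\end{prop}

\begin{proo}
Let $D\subset\clG\times X$ be the domain of the largest representative of the tautological element of $\Bir(\clG)$. It is $\clG$-dense and contains $G\times_KX_K$.

(i) The formation of $D$ commutes with the fppf base changes given by the multiplication and the inversion of $\clG$. So if $(a,z)$ and $(b,az)$ lie in $D$, then so do $(ba,z)$ and $(a^{-1},az)$. Hence $D$ is a flat groupoid over the open subscheme $X_0=\pr_2(D)$, which is $S$-dense and contains $X_K$. The relation
$$
(ba,z)\sim(b,az)\qquad\mbox{for $b\in\clG$ and $(a,z)\in D$}
$$
is thus a flat equivalence relation of finite type on $\clG\times X_0$. Its quotient $X'$ is a flat algebraic space of finite type (\cite{SP}, tag 04S6), with generic fibre $X_K$. The group $\clG$ acts on it by left multiplication.

The pullback of $X_0\to X'$, $z\mapsto(1,z)$, along the cover $\clG\times X_0\to X'$ is the inclusion of $D$. So $X_0\to X'$ is an open immersion, dense in the fibres. The action on $X'$ induces the given birational action on $X_0$, and is therefore faithful.

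(ii) We may assume $S$ affine. The pullback of a function on $X$ by the action of $G$ is a section of $\pr_1^*(\clO_\clG\otimes K)$ on $\clG\times X$. Its image in $\pr_1^*((\clO_\clG\otimes K)/\clO_\clG)$ vanishes on $D$, hence everywhere by \ref{basic}(ii). So the action extends to a morphism $\clG\times X\to X$. The axioms of an action hold by density.

(iii) Theorem \ref{thmB} gives a homomorphism $H\to\clG$. It is proper and dominant, hence surjective, and $\clG$ is proper. By flatness all fibres of $H$ and $\clG$ have dimension $d$, so $H\to\clG$ is finite. Apply proposition \ref{image} over the base $\clG$ to the action of $H$ on $X$. Part (ii) of that proposition, with $T'=H$ and $T=\clG$, shows that $D\to X$ extends to $\clG\times X$.
\end{proo}

This completes the proof of theorem B. By (iii), the finiteness of the kernel which appears in \cite{Ro2}, theorem A(i), is automatic when $X$ is of finite type and its fibres have no embedded components.

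\begin{coro} \label{corB}
Let $V$ be any valuation ring, with fraction field $K$. Let $X$ be a separated, flat, pure $V$-scheme of finite presentation whose fibres have no embedded components. Let $G$ be a $K$-group scheme of finite type acting faithfully on $X_K$. Then $G$ has a flat separated model $\clG$ of finite presentation over $V$ with properties {\rm (i)} and {\rm (ii)} of theorem {\rm B}. If $V$ is discrete, $\clG$ is a scheme.
\end{coro}

\begin{proo}
By \ref{basic}(iii) and \cite{EGA}, IV, \S\S\,8, 9 and 11, the scheme $X$ descends with all its properties to a finitely generated subring $A\subset V$. After enlarging $A$, the group $G$ and its faithful action descend to the fraction field of $A$. The map $\Spec(V)\to\Spec(A)$ lifts to every blow-up in a nonzero ideal, so we can pull back $\clG$ and $X'$. Property (i) follows from the inclusion $\clF(T)\subset\clG(T)$. The last assertion is \cite{An}, chapter IV.
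\end{proo}

\section{Examples}

\subsection{Finite groups}

\begin{exam}
\emph{Every blow-up in characteristic $p$ occurs.} Let $A$ be a ring of characteristic $p>0$ and let $J=(f_1,\dots,f_r)$ be an ideal. Let $G=\bbZ/p\bbZ=\Spec(A[t]/(t^p-t))$ act on $\bbA^r_A$ by $z_i\mapsto z_i+f_it$. The smallest subalgebra through which the action factors is
$$
C=A[f_1t,\dots,f_rt]=\bigoplus_{j=0}^{p-1}J^jt^j.
$$
Hence $\clI=J^{p(p-1)/2}$, and the universal base for an effective model is the blow-up of $J$. For $A=k[a,b]$ and $J=(a,b)$, the action is faithful away from the origin, and there is no effective model over any neighbourhood of the origin.
\end{exam}

\begin{exam}
\emph{Purity cannot be dropped, even if all traits are tested.} Let $k$ be a field of characteristic $p>0$, let $S=\Spec(k[a,b])$, and let $G=\alpha_{p^2}$ with coordinate $t$. Let $G$ act on
$$
X=\bbA^1_S\amalg\bbA^1_{S[1/b]}
$$
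by $z\mapsto z+at$ on the first summand and by $z\mapsto z+at^p$ on the second. Then $X$ is smooth and affine, and the action is faithful wherever $a\neq0$.

An effective model exists over every discrete valuation ring $R$ mapping dominantly to $S$. If $b$ is a unit of $R$, this follows from theorem \ref{thmA}. Otherwise the second summand lies in the generic fibre, and $\Spec(R[at])$ is an effective model.

However, no effective model $\clG$ exists over any integral scheme $S'$ which is proper and birational over $S$. Let $\eta$ be the generic point of the line $a=0$. The map $S'\to S$ is an isomorphism near $\eta$, and $\eta$ specializes in $S'$ to a point $s'$ above the origin. The fibre $X_{s'}$ lies in the first summand. By theorem \ref{thmA}(i), $\clG$ would act faithfully on this summand near $s'$. By uniqueness, its algebra at $\eta$ would be $\clO_\eta[at]=\bigoplus_{j<p^2}a^jt^j\clO_\eta$. This algebra does not contain $at^p$, so $\clG$ cannot act on the second summand.
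\end{exam}

\subsection{A group of dimension one}

\begin{exam} \label{hole}
\emph{The model of $X_K$ has to change.} Let $R$ be a discrete valuation ring with uniformizer $\pi$ and residue field $k$. Let $X$ be the complement in $\bbA^1_R$ of the origin of the special fibre. It is smooth with geometrically integral fibres, hence pure. The group $\bbG_{a,R}$ acts on $X$ by $z\mapsto z+\pi t$, faithfully on the generic fibre and trivially on the special fibre.

The group $\clG$ of theorem B is $\bbG_{a,R}$ acting by $z\mapsto z+t$, and one can take $X'=\bbA^1_R$. Suppose that a flat model $H$ of $\bbG_{a,K}$ of finite type acts faithfully on $X$ itself. By theorem B(i) there is a monomorphism $H\to\clG$. Since $H_k$ has dimension one, we get $H_k=\bbG_{a,k}$. But translation by $1$ does not preserve $X_k=\bbA^1_k\setminus\{0\}$. So no such $H$ exists, and the same argument applies after any extension of $R$.
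\end{exam}

\end{document}
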